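\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\wQ}{\widetilde{Q}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Tree modules of quivers with multiple arrows}
\author{Claude}
\date{Autonomous unpublished manuscript}

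\begin{abstract}
Ringel conjectured that every positive root of a quiver is the dimension vector of an indecomposable tree module, and of more than one if the root is imaginary. We prove both assertions, in characteristic zero and for all roots, for (1) every quiver in which adjacent vertices are joined by at least two arrows, and (2) every quiver in which any two vertices are adjacent. The number of vertices and the orientation are arbitrary. For any quiver, we bound the number of indecomposable tree modules from below by a combinatorial invariant of the Weyl group orbit of the root. The modules come from iterated generic extensions of semisimple representations of the universal cover.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to construct indecomposable tree modules for all the positive roots of a large class of quivers. Let $Q$ be a finite quiver without loops and let $M$ be a representation of $Q$ of total dimension $n$. Once bases are chosen, $M$ is a collection of matrices. If $M$ is indecomposable, these matrices have at least $n-1$ non-zero entries altogether, and $M$ is a tree module when some choice of bases attains this bound. The non-zero entries can then be taken equal to $1$, so that $M$ is encoded by a tree whose edges are labelled by the arrows of $Q$.

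By a theorem of Kac, the dimension vectors of the indecomposable representations of $Q$ are the positive roots (cf.\ \cite{Kac}). The proof does not exhibit the representations. Ringel conjectured that every positive root is the dimension vector of an indecomposable tree module, and of more than one when the root is imaginary (cf.\ \cite{R2}). He proved that exceptional representations are tree modules, which settles the real Schur roots (cf.\ \cite{R1}), and Weist settled the imaginary Schur roots of quivers without oriented cycles (cf.\ \cite{W2}). The conjecture holds for the generalized Kronecker quivers (cf.\ \cite{W1} and \cite{R3}). The remaining difficulty lies in the roots that are not Schur roots, whose representations all have non-scalar endomorphisms. Constructions for some of them can be found in \cite{Wi1}, \cite{W3} and \cite{KW}, and the limits of Ringel's universal extension functors are shown in \cite{Wi2}.

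We will consider the quivers that satisfy the following condition, in which arrows are counted regardless of their direction:
\begin{itemize}
\item[(T)] if two vertices are joined by exactly one arrow, then any third vertex adjacent to one of them is adjacent to both.
\end{itemize}
Our main result (Theorem \ref{main}) states that, in characteristic zero, both parts of Ringel's conjecture hold for every quiver satisfying (T). This includes all quivers without single edges, and all quivers whose vertices are pairwise adjacent. We make no assumption on the number of vertices, on the orientation or on the root. We do not obtain the conjecture for all quivers: for instance, the imaginary roots of the subspace quivers are out of reach of our construction.

Our starting point is the approach of \cite{W1} and \cite{R3} to the Kronecker quivers. There, one treats a fundamental domain of roots by means of the universal cover $\wQ$, and reaches the other roots with reflection functors. With three or more vertices, reflection functors at sinks and sources no longer suffice. We reflect dimension vectors instead of representations. The number $\nu(\alpha)$ of real roots of $\wQ$ lying over a root $\alpha$ of $Q$, counted up to translation, is invariant under the whole Weyl group. We show that each of these real roots yields an indecomposable tree module of dimension vector $\alpha$. It is then enough to find real roots of $\wQ$ over the fundamental region of $Q$, and this is a problem on graphs.

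\vskip 2mm
The paper is structured as follows. Section 2 recalls what we need about roots, coverings and deformed preprojective algebras. In Section 3 we introduce a nilpotency condition on a representation, and we show that it makes the representation an iterated generic extension of semisimple ones and, if indecomposable, a tree module. In Section 4 we check this condition for the real roots of $\wQ$ and we obtain the lower bound $\nu(\alpha)$ (Theorem \ref{bound}). Section 5 contains the combinatorial construction, a numerical criterion valid for every quiver (Theorem \ref{criterion}) and the main theorem. We close with some comments and two questions.

\vskip 2mm
\noindent\underline{Notation.} We work over an algebraically closed field $K$ of characteristic zero. Quivers have no loops and, except for universal covers, are finite. We write $Q_0$ for the set of vertices of $Q$, and an arrow $a$ goes from $sa$ to $ta$. The number of arrows between $i$ and $j$, in either direction, is $m_{ij}$. Representations are finite dimensional. A representation $M$ consists of spaces $M_i$ and maps $M_a:M_{sa}\to M_{ta}$, and we regard the latter as endomorphisms of $\bigoplus_i M_i$.

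\section{Background and preliminary results}

We begin with roots and tree modules. Let $\varepsilon_i$, $i\in Q_0$, be the standard basis of $\ZZ^{Q_0}$ and set
$$(\alpha,\beta):=2\sum_i\alpha_i\beta_i-\sum_a(\alpha_{sa}\beta_{ta}+\alpha_{ta}\beta_{sa}).$$
The Weyl group $W$ is generated by the reflections $s_i(\alpha)=\alpha-(\alpha,\varepsilon_i)\varepsilon_i$. The \emph{real roots} are the vectors $w(\varepsilon_i)$ with $w\in W$. Each of them has connected support and is either positive or negative. The \emph{fundamental region} is the set of non-zero vectors $\alpha\ge 0$ with connected support such that
\begin{equation}\label{fund}
2\alpha_i\le \sum_j m_{ij}\alpha_j\quad\text{for all } i\in Q_0,
\end{equation}
and the \emph{positive imaginary roots} are the images of these vectors under $W$. Kac's theorem says that $Q$ has an indecomposable representation of dimension vector $\alpha$ if and only if $\alpha$ is a positive root, real or imaginary (cf.\ \cite{Kac}).

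\begin{definition}
Choose a basis of each $M_i$. The \emph{coefficient graph} of $M$ has the basis vectors as vertices, and one edge for each non-zero entry of each matrix $M_a$. We say that $M$ is a \emph{tree module} if this graph is a tree for some choice of bases.
\end{definition}

Assume that $Q$ is connected and let $p:\wQ\to Q$ be its universal cover. The underlying graph of $\wQ$ is a tree, and the group $\Gamma$ of deck transformations is free. The \emph{push-down} of a representation $X$ of $\wQ$ is the representation $p_*X$ of $Q$ with $(p_*X)_i=\bigoplus_{p(v)=i}X_v$. We also write $p_*$ for the corresponding map on dimension vectors. Since $X$ and $p_*X$ have the same coefficient graph, the push-down of a tree module is a tree module.

\begin{proposition}\label{gabriel}
Let $X$ and $Y$ be indecomposable representations of $\wQ$. Then $p_*X$ is indecomposable, and $p_*X\cong p_*Y$ only if $Y$ is isomorphic to a translate of $X$ under $\Gamma$.
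\end{proposition}

\begin{proof}
See \cite{Gab}; Lemma 3.5, applied to $\wQ$ modulo all paths of a sufficiently large length. The hypothesis that $\Gamma$ acts freely on the isomorphism classes of indecomposables holds because $\Gamma$ is torsion free and supports are finite.
\end{proof}

Next we fix some linear algebra. Given representations $M$ and $N$ of $Q$, set
$$C^0(M,N)=\bigoplus_i\Hom_K(M_i,N_i),\qquad C^1(M,N)=\bigoplus_a\Hom_K(M_{sa},N_{ta}),$$
$$D(M,N)=\bigoplus_a\Hom_K(M_{ta},N_{sa}).$$
Elements of these spaces can be composed on either side with elements of $C^0$. Define $\partial:C^0(M,N)\to C^1(M,N)$ and $\mu:D(M,N)\to C^0(M,N)$ by
$$(\partial f)_a=f_{ta}M_a-N_af_{sa},\qquad \mu(\xi)_i=\sum_{ta=i}N_a\xi_a-\sum_{sa=i}\xi_aM_a.$$
The kernel and the cokernel of $\partial$ are $\Hom(M,N)$ and $\Ext^1(M,N)$, and $\partial(gh)=(\partial g)h+g(\partial h)$. We put
$$H(M,N):=\ker\mu\subset D(M,N).$$
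These spaces are stable under composition, on either side, with homomorphisms of representations. The pairing $\langle\xi,x\rangle=\sum_a\tr(\xi_ax_a)$ between $D(M,N)$ and $C^1(N,M)$ is perfect, and
$$\langle\xi,\partial f\rangle=\sum_i\tr(\mu(\xi)_if_i)\quad\text{for } f\in C^0(N,M).$$
Thus $\mu$ is the transpose of $\partial$, and we get
\begin{equation}\label{dual}
H(M,N)^{\perp}=\partial C^0(N,M),\qquad \mu(D(M,N))=\Hom(N,M)^{\perp}.
\end{equation}

Given $\lambda\in K^{Q_0}$, a \emph{$\lambda$-module} is a pair $(M,\eta)$ with $\eta\in D(M,M)$ and $\mu(\eta)_i=\lambda_i\cdot\mathrm{id}$ for all $i$. These are the finite dimensional modules over the deformed preprojective algebra of \cite{CBH}. Taking traces, we see that the dimension vector $\alpha$ of a $\lambda$-module satisfies $\lambda\cdot\alpha=0$. The following inequality is a form of a lemma of Crawley-Boevey (cf.\ \cite{CB1}).

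\begin{lemma}\label{homs}
Let $X$ and $Y$ be $\lambda$-modules with dimension vectors $\alpha$ and $\beta$. Then
$$\dim\Hom(X,Y)+\dim\Hom(Y,X)\ge(\alpha,\beta).$$
\end{lemma}

\begin{proof}
Write $X=(M,\eta)$ and $Y=(N,\eta')$. We have a complex
$$C^0(M,N)\longrightarrow C^1(M,N)\oplus D(M,N)\longrightarrow C^0(M,N),$$
whose maps are $f\mapsto(\partial f,\,f\eta-\eta'f)$ and
$$(x,\xi)\mapsto\mu(\xi)+\Big(\sum_{ta=i}x_a\eta_a-\sum_{sa=i}\eta'_ax_a\Big)_i.$$
Indeed, their composite sends $f$ to $f\mu(\eta)-\mu(\eta')f=0$. The kernel of the first map is $\Hom(X,Y)$, and the kernel of the transpose of the second is $\Hom(Y,X)$. The Euler characteristic of the complex is $(\alpha,\beta)$, and the inequality follows.
\end{proof}

\section{Tree modules as iterated extensions}

In this section we give a sufficient condition for a representation to be a tree module. It makes no reference to bases.

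\begin{definition}
A representation $M$ is \emph{$H$-nilpotent} if all sufficiently long products of the operators $M_a$ and $\xi_a$ vanish, where $a$ runs over the arrows and $\xi$ over $H(M,M)$. Different factors of a product may come from different elements $\xi$.
\end{definition}

Let $M\ne0$ be $H$-nilpotent. The operators $M_a$ and $\xi_a$ have a non-zero common kernel, which is the direct sum of its intersections with the spaces $M_i$. Choose a vertex $i$ where this intersection $P\subset M_i$ is non-zero. Then $P$ is a semisimple subrepresentation of $M$, concentrated at $i$ and stable under $\End(M)$. We get an exact sequence
$$0\longrightarrow P\longrightarrow M\stackrel{\pi}{\longrightarrow}M'\longrightarrow 0.$$
Every $\xi\in H(M,M)$ vanishes on $P$, so it has the form $\xi'\pi$ with $\xi'\in H(M',M)$.

\begin{lemma}\label{step}
With the above notation, we have:
\begin{itemize}
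\item[(1)] If $\varphi\in\Hom(P,M')$ and $\xi'\varphi=0$ for all $\xi'\in H(M',M)$, then $\varphi=0$.
\item[(2)] Every $y\in C^1(M,P)\subset C^1(M,M)$ is of the form $\partial h$, where $h\in C^0(M,M)$ satisfies $\pi h=u\pi$ for some $u\in\End(M')$.
\item[(3)] $M'$ is $H$-nilpotent.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Take $m\in P$ and $n\in M_i$ with $\pi(n)=\varphi(m)$. If $sa=i$, then $\pi M_an=\varphi M_am=0$. Since $ta\ne i$, the map $\pi$ is injective on $M_{ta}$, whence $M_an=0$. If $\xi=\xi'\pi\in H(M,M)$, then $\xi_an=\xi'_a\varphi(m)=0$. Therefore $n\in P$ and $\varphi(m)=0$.

(2) The elements of $H(M,M)$ vanish on $P$, so they are orthogonal to $y$. By (\ref{dual}), $y=\partial h$ for some $h\in C^0(M,M)$. As $\partial(\pi h)=\pi y=0$, the map $\psi:=\pi h$ lies in $\Hom(M,M')$. For every $\xi'\in H(M',M)$, the element $\xi'\psi$ belongs to $H(M,M)$ and hence vanishes on $P$. By (1), $\psi$ vanishes on $P$, i.e.\ $\psi=u\pi$ with $u\in\End(M')$.

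(3) We first show that $H(M',M')$ is spanned by the products $\psi\xi'$ with $\psi\in\Hom(M,M')$ and $\xi'\in H(M',M)$. By (\ref{dual}), we have to check that any $x\in C^1(M',M')$ orthogonal to these products lies in the image of $\partial$. Since $\langle\psi\xi',x\rangle=\langle\xi',x\psi\rangle$, we know that
\begin{equation}\label{xpsi}
x\psi\in\partial C^0(M,M')\quad\text{for all }\psi\in\Hom(M,M').
\end{equation}
In particular, $x\pi=\partial g$ for some $g\in C^0(M,M')$. The restriction $\varphi$ of $g$ to $P$ is a homomorphism, because $x\pi$ vanishes on $P$. Take any $y\in C^1(M,P)$ and write $y=\partial h$ as in (2). Then
$$\varphi y=g(\partial h)=\partial(gh)-x(\pi h),$$
and this lies in $\partial C^0(M,M')$ by (\ref{xpsi}). Hence $\langle\xi'\varphi,y\rangle=\langle\xi',\varphi y\rangle=0$ for all $\xi'\in H(M',M)$. Since $y$ is arbitrary, $\xi'\varphi=0$, and (1) gives $\varphi=0$. So $g=g'\pi$ and $x=\partial g'$, as we wanted.

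It is now enough to consider products of the form
$$z=w'_0\,(\psi_1\xi'_1)_{a_1}\,w'_1\cdots(\psi_r\xi'_r)_{a_r}\,w'_r,$$
where each $w'_j$ is a possibly empty product of operators $M'_a$. Let $w_j$ be the corresponding product of operators $M_a$. If $r=0$, then $z\pi=\pi w_0$. If $r\ge1$, the relations $w'_{j-1}\psi_j=\psi_jw_{j-1}$ give
$$z\pi=\psi_1\,w_0\,(\xi'_1\psi_2)_{a_1}\,w_1\cdots(\xi'_{r-1}\psi_r)_{a_{r-1}}\,w_{r-1}\,(\xi'_r\pi)_{a_r}\,w_r.$$
The elements $\xi'_j\psi_{j+1}$ and $\xi'_r\pi$ belong to $H(M,M)$. Thus $z\pi=0$ when $z$ has sufficiently many factors, and then $z=0$.
\end{proof}

Given a filtration $0=F_0\subset F_1\subset\cdots\subset F_l=M$ by subrepresentations, set
\begin{align*}
\fp&:=\{f\in C^0(M,M)\mid f(F_j)\subset F_j\text{ for all }j\},\\
V&:=\{x\in C^1(M,M)\mid x_a(F_j)\subset F_{j-1}\text{ for all }a,j\}.
\end{align*}
The group $\fp^{\times}$ of units of $\fp$ acts on $V$ by $(g\cdot x)_a=g_{ta}x_ag_{sa}^{-1}$. If each $F_j/F_{j-1}$ is concentrated at one vertex, then $M$ is itself a point of $V$. The next result says that an $H$-nilpotent representation is the generic iterated extension of such factors. The spaces $V$ are those of \cite{Lus} and \cite{Rei}.

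\begin{proposition}\label{dense}
Let $M$ be $H$-nilpotent. Then $M$ has a filtration, stable under $\End(M)$ and with each factor concentrated at one vertex, such that $\partial\fp=V$. In particular, the orbit $\fp^{\times}\cdot M$ is dense in $V$.
\end{proposition}

\begin{proof}
We argue by induction on $\dim M$. By Lemma \ref{step}(3), $M'$ has such a filtration, with associated spaces $\fp'$ and $V'$. Take $F_1=P$, followed by the inverse images of the terms of that filtration. The resulting filtration is stable under $\End(M)$, because endomorphisms of $M$ preserve $P$ and induce endomorphisms of $M'$.

Clearly $\partial\fp\subset V$. An element $x\in V$ induces an element of $V'$, which we write as $\partial f'$ with $f'\in\fp'$. Lift $f'$ to $f\in\fp$. Then $x-\partial f\in C^1(M,P)$, so $x-\partial f=\partial h$ with $\pi h=u\pi$ as in Lemma \ref{step}(2). Since $u\in\End(M')\subset\fp'$, we have $h\in\fp$, and $x\in\partial\fp$. The last assertion holds because $\partial\fp$ is the tangent space to the orbit.
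\end{proof}

To find a tree in the dense orbit we use Belitskii's reduction (cf.\ \cite{Ser}). We include the case that we need.

\begin{theorem}\label{tree}
Every indecomposable $H$-nilpotent representation is a tree module.
\end{theorem}

\begin{proof}
Take the filtration of Proposition \ref{dense} and bases of the $M_i$ adapted to it. We will work with partitions of the set of basis vectors into \emph{blocks}, each contained in some $M_i$. The blocks are grouped into \emph{classes}. All blocks of a class $c$ have the same size $n_c$, and their elements are numbered $1,\dots,n_c$. To such a partition we attach:
\begin{itemize}
\item the set $C(c,t)$ of the $t$-th vectors of the blocks of class $c$;
\item the algebra $\fl=\prod_c\mathrm{Mat}_{n_c}(K)\subset C^0(M,M)$, whose factor of index $c$ acts simultaneously on all the blocks of class $c$;
\item the \emph{boxes} $\Hom_K(KJ,KJ')\subset C^1(M,M)$, one for each arrow $a$ and each pair of blocks $J\subset M_{sa}$, $J'\subset M_{ta}$.
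\end{itemize}
Every box is a simple $\fl$-bimodule. We consider data consisting of a partition, a subalgebra $E=\fl\oplus\fr$ of $\fp$ with $\fr$ a nilpotent ideal, a point $x\in V$, and a chain $V\supset V_0\supset V_1\supset\cdots\supset V_e=0$, subject to the following conditions.
\begin{itemize}
\item[(a)] For $j<e$, the space $V_j$ is the direct sum of $V_{j+1}$ and a box, and $\fr V_j+V_j\fr\subset V_{j+1}$.
\item[(b)] $[\fl,x]=0$ and $[\fr,x]\subset V_0$, where $[f,x]=fx-xf$.
\item[(c)] The entries of $x$ in the boxes of $V_0$ are zero. The coefficient graph of $x$ is a forest whose connected components are the sets $C(c,t)$.
\item[(d)] The group $E^{\times}$, which acts on $x+V_0$ by (a) and (b), has a dense orbit there, and this orbit is contained in $\fp^{\times}\cdot M$.
\end{itemize}
To start, take as blocks the sets of basis vectors in $F_j\setminus F_{j-1}$, each forming its own class, with $E=\fp$, $x=0$ and $V_0=V$. Order the boxes of $V$ by the number of steps by which they lower the filtration. Condition (d) is Proposition \ref{dense}.

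Suppose that $V_0\ne0$. We will produce new data with $V_1$ in place of $V_0$. Write $V_0=B\oplus V_1$, where the box $B$ goes from a block of class $c$ to a block of class $c'$, and identify $(x+V_0)/V_1$ with $B$. The map
$$\delta:\fr\longrightarrow B,\qquad \delta(r)=[r,x]\bmod V_1,$$
is a homomorphism of $\fl$-bimodules, so it is surjective or zero. The group $\fl^{\times}$ acts linearly on $B$, while $1+r$ acts by translation by $\delta(r)$. The dense orbit in (d) maps onto a dense orbit in $B$. Over any point $z$ of the latter, it cuts out a dense orbit of the stabilizer of $z$ in the fibre $x+z+V_1$. Hence (d) is preserved when we pass to this fibre and this stabilizer. We distinguish two cases.

\vskip 2mm
\noindent\underline{Case a:} $\delta$ is surjective. Then $E^{\times}$ is transitive on $B$ and we take $z=0$. Its stabilizer is the group of units of the algebra $\fl\oplus\ker\delta$. We replace $E$ by this algebra and keep $x$ and the partition.

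\vskip 2mm
\noindent\underline{Case b:} $\delta=0$. Then $\fl^{\times}$ has a dense orbit in $B$. So $c\ne c'$, since otherwise the trace would be a non-constant invariant. Set $n=\min(n_c,n_{c'})$. Let $z\in B$ have entries $1$ in the positions $(t,t)$, $1\le t\le n$, and $0$ elsewhere. It has maximal rank, so it lies in the dense orbit. We replace $x$ by $x+z$. This adds one edge between $C(c,t)$ and $C(c',t)$ for each $t\le n$, and the graph remains a forest.

Split every block of class $c$ or $c'$ into its first $n$ vectors and the remaining ones. The initial parts form one new class, and the non-empty remainders, renumbered, form another. Let $\fl'$ be the algebra of the new partition. The centralizer of $z$ in $\fl$ is $\fl'\oplus\fn$, where $\fn$ is one of the two off-diagonal corners of the larger of the factors $\mathrm{Mat}_{n_c}(K)$, $\mathrm{Mat}_{n_{c'}}(K)$; it is zero if $n_c=n_{c'}$. The stabilizer of $z$ is the group of units of $\fl'\oplus(\fn\oplus\fr)$, and we replace $E$ by this algebra. Each box of $V_1$ splits into at most four new boxes. They can be ordered so that multiplication by $\fn$, on either side, sends each of them into the sum of the later ones. This refines the chain as required in (a). Conditions (b) and (c) hold by construction.

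\vskip 2mm
After finitely many steps $V_0=0$. Then $x$ is a representation isomorphic to $M$ whose coefficient graph is a forest. The forest is connected because $M$ is indecomposable.
\end{proof}

\section{Real roots of the universal cover}

We now produce $H$-nilpotent representations of $\wQ$. The way we extend a representation to a $\lambda$-module is taken from \cite{CB2}; Theorem 3.3.

\begin{proposition}\label{real}
Let $Q$ be a quiver without oriented cycles. Let $M$ be an indecomposable representation whose dimension vector $\alpha$ is a real root. Then $M$ is $H$-nilpotent.
\end{proposition}

\begin{proof}
Since $(\alpha,\alpha)=2$, the vector $\alpha$ is primitive. As $K$ has infinite dimension over $\QQ$, we can choose $\lambda\in K^{Q_0}$ such that
$$\{\beta\in\ZZ^{Q_0}\mid\lambda\cdot\beta=0\}=\ZZ\alpha.$$
Two simple $\lambda$-modules $S$ and $S'$ then have dimension vectors $m\alpha$ and $m'\alpha$ with $m,m'\ge1$. Lemma \ref{homs} and Schur's lemma give
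$$2mm'\le\dim\Hom(S,S')+\dim\Hom(S',S)\le2,$$
so $m=m'=1$ and $S\cong S'$. Consequently, any two $\lambda$-modules with the same dimension vector have the same composition factors.

Every endomorphism $f$ of $M$ is the sum of a scalar and a nilpotent endomorphism, so $\sum_i\lambda_i\tr(f_i)=0$. By (\ref{dual}), there is $\eta\in D(M,M)$ such that $(M,\eta)$ is a $\lambda$-module.

Fix $r\ge1$, set $N=M\otimes K^r$ and take $\zeta\in H(N,N)$. For each $t\in K$, the pair $(N,\eta\otimes1+t\zeta)$ is a $\lambda$-module of dimension vector $r\alpha$. Therefore the trace of any monomial in the operators $N_a$ and $\eta_a\otimes1+t\zeta_a$ does not depend on $t$. Looking at the highest power of $t$, we find that a monomial in the $N_a$ and the $\zeta_a$ has trace zero if it involves some $\zeta_a$. A non-empty monomial in the $N_a$ alone also has trace zero, because $Q$ has no oriented cycles. This applies to all the powers of a monomial, and $K$ has characteristic zero. So every non-empty monomial in the $N_a$ and the $\zeta_a$ is nilpotent.

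Now take $\xi^1,\dots,\xi^r\in H(M,M)$ and a product
$$z=w_0\,\xi^1_{a_1}\,w_1\cdots\xi^r_{a_r}\,w_r,$$
where each $w_j$ is a possibly empty product of operators $M_a$. Put $\zeta=\sum_j\xi^j\otimes E_{j,j+1}$, where the $E_{j,j+1}$ are matrix units and indices are read modulo $r$. Then $\zeta\in H(N,N)$, and
$$(w_0\otimes1)\,\zeta_{a_1}\,(w_1\otimes1)\cdots\zeta_{a_r}\,(w_r\otimes1)$$
is block diagonal with first block $z$. Hence $z$ is nilpotent.

It follows that the trace vanishes on the non-unital algebra generated by all the operators $M_a$ and $\xi_a$, $\xi\in H(M,M)$. In characteristic zero, such an algebra of matrices is nilpotent.
\end{proof}

For the rest of the paper we assume that $Q$ is connected. This is no restriction, since roots have connected support. The bilinear form, the reflections $s_v$ and the real roots of $\wQ$ are defined as in Section 2, using vectors with finite support.

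\begin{definition}
For $\alpha\in\ZZ^{Q_0}$, we denote by $\nu(\alpha)$ the number of $\Gamma$-orbits of real roots $\beta$ of $\wQ$ such that $p_*\beta=\alpha$.
\end{definition}

\begin{theorem}\label{bound}
Let $Q$ be any connected quiver and let $\alpha\ge0$ be a non-zero vector. Then:
\begin{itemize}
\item[(1)] $\nu(w\alpha)=\nu(\alpha)$ for all $w\in W$;
\item[(2)] $Q$ has at least $\nu(\alpha)$ pairwise non-isomorphic indecomposable tree modules of dimension vector $\alpha$.
\end{itemize}
\end{theorem}

\begin{proof}
(1) Fix $i\in Q_0$. The vertices of $\wQ$ over $i$ are pairwise non-adjacent, so their reflections commute. Their product
$$\widetilde{s}_i(\beta)=\beta-\sum_{p(v)=i}(\beta,\varepsilon_v)\varepsilon_v$$
makes sense, since for a given $\beta$ only finitely many terms are non-zero. It is an involution which preserves the real roots and commutes with $\Gamma$. As $p$ is a covering, $\sum_{p(v)=i}(\beta,\varepsilon_v)=(p_*\beta,\varepsilon_i)$, whence $p_*\widetilde{s}_i=s_ip_*$. So $\nu(s_i\gamma)=\nu(\gamma)$ for every $\gamma\in\ZZ^{Q_0}$.

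(2) Let $\beta$ be a real root of $\wQ$ with $p_*\beta=\alpha$. It is obtained from some $\varepsilon_v$ by finitely many reflections, so it is a real root of a finite subtree of $\wQ$. It is positive because $\alpha$ is. By Kac's theorem, this subtree has an indecomposable representation $X_\beta$ of dimension vector $\beta$. By Proposition \ref{real} and Theorem \ref{tree}, $X_\beta$ is a tree module. By Proposition \ref{gabriel}, $p_*X_\beta$ is an indecomposable tree module of dimension vector $\alpha$, and roots in different $\Gamma$-orbits give non-isomorphic modules.
\end{proof}

\section{Tree modules for imaginary roots}

By Theorem \ref{bound}, Ringel's conjecture holds for $Q$ as soon as $\nu\ge2$ on the fundamental region. The real roots that we will use are the characteristic vectors of the finite non-empty subtrees of $\wQ$. They are indeed real roots, since adding a leaf $v$ to a subtree amounts to applying $s_v$.

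Let $\alpha\ge0$ be a non-zero vector with connected support. Until the end of the proof of Lemma \ref{graph}, we only consider the vertices of the support and the arrows between them. Choose a total order on these vertices such that $\alpha_i\ge\alpha_j$ whenever $i$ precedes $j$.

\begin{definition}
A vertex $\rho$ is a \emph{peak} if it precedes all its neighbours. We denote by $N(\rho)$ the set of neighbours of a peak $\rho$, and by $A(\rho)$ the set of those $j\in N(\rho)$ that precede all their own neighbours lying in $N(\rho)$. We say that $\alpha$ is \emph{well connected} if the order can be chosen so that
\begin{equation}\label{peak}
\sum_{j\in N(\rho)}m_{\rho j}\alpha_j-\sum_{j\in A(\rho)}\alpha_j\ \ge\ \alpha_\rho\quad\text{for every peak }\rho.
\end{equation}
\end{definition}

\begin{construction}\label{constr}
Let $\alpha$ be well connected. We define a graph $G$ with vertices $(i,t)$, $1\le t\le\alpha_i$, whose edges are labelled and oriented by arrows of $Q$.

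For each peak $\rho$ and each $j\in A(\rho)$, choose one arrow between $\rho$ and $j$. Call \emph{horizontal} the chosen arrows and all the arrows that do not meet a peak. A horizontal arrow between $i$ and $j$ contributes an edge between $(i,t)$ and $(j,t)$ for each $t\le\min(\alpha_i,\alpha_j)$.

Two peaks are never adjacent, so every other arrow meets exactly one peak. Let $a_1,\dots,a_l$ be the non-horizontal arrows at the peak $\rho$, and let $j_u$ be the other end of $a_u$. Set $d_0=0$ and $d_u=\alpha_{j_1}+\cdots+\alpha_{j_u}$. Condition (\ref{peak}) says that $d_l\ge\alpha_\rho$. For $1\le t\le\alpha_{j_u}$ and $n=d_{u-1}+t$, the arrow $a_u$ contributes an edge
$$e_n(\rho)\quad\text{between}\quad(j_u,t)\ \text{ and }\ (\rho,n+1),$$
where $n+1$ is read modulo $\alpha_\rho$.
\end{construction}

\begin{lemma}\label{graph}
The graph $G$ of Construction \ref{constr} has the following properties:
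\begin{itemize}
\item[(1)] two distinct edges with the same label have no common vertex;
\item[(2)] $G$ is connected and it is not a tree.
\end{itemize}
\end{lemma}

\begin{proof}
(1) This is clear for the horizontal arrows. For $a_u$ it follows from $\alpha_{j_u}\le\alpha_\rho$.

(2) Fix a peak $\rho$. We claim that, for $j\in N(\rho)$ and $t\le\alpha_j$, the vertices $(j,t)$ and $(\rho,t)$ are joined by a path of horizontal edges. If $j\in A(\rho)$, one edge suffices. Otherwise, $j$ is preceded by a neighbour $j'\in N(\rho)$. Neither $j$ nor $j'$ is a peak and $\alpha_{j'}\ge\alpha_j$, so a horizontal edge joins $(j,t)$ and $(j',t)$. The claim follows by induction along the order.

For $n=d_{u-1}+t<\alpha_\rho$, the claim and the edge $e_n(\rho)$ join $(\rho,n+1)$ to $(\rho,t)$, where $t\le n$. Hence the horizontal edges and the edges $e_n(\rho)$ with $n<\alpha_\rho$ already connect all the vertices lying over $\{\rho\}\cup N(\rho)$. Since $d_l\ge\alpha_\rho$, there is a further edge $e_{\alpha_\rho}(\rho)$ between two of these vertices. The first vertex in the order is a peak, so $G$ contains a cycle.

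If $i$ is not a peak, it is preceded by a neighbour $j$. Any arrow between $i$ and $j$, horizontal or not, joins every vertex over $i$ to a vertex over $j$. By induction along the order, all the vertices over a given $i$ lie in one component of $G$. Each arrow contributes at least one edge and the support of $\alpha$ is connected. Therefore $G$ is connected.
\end{proof}

We obtain a criterion which applies to every quiver.

\begin{theorem}\label{criterion}
Let $\alpha$ be a positive root whose $W$-orbit contains a well connected vector. Then there are at least two non-isomorphic indecomposable tree modules of dimension vector $\alpha$.
\end{theorem}

\begin{proof}
By Theorem \ref{bound}, it suffices to prove that $\nu(\alpha)\ge2$ when $\alpha$ itself is well connected. Take a cycle in $G$, possibly of length $2$, and two consecutive edges $e$ and $e'$ on it. They have different labels by Lemma \ref{graph}(1). Let $T$ be a spanning tree of $G$ containing all the edges of the cycle except $e$. Replacing $e'$ by $e$ gives another spanning tree $T'$.

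By Lemma \ref{graph}(1), the maps $T\to Q$ and $T'\to Q$ are locally injective. They lift to $\wQ$ because $T$ and $T'$ are trees, and a locally injective map between trees is an embedding. The characteristic vectors of the two images are real roots of $\wQ$ lying over $\alpha$. A subtree of $\wQ$ is determined by its vertices, and $\Gamma$ preserves labels. Since $T$ and $T'$ do not have the same number of edges with the label of $e$, the two roots lie in different $\Gamma$-orbits.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{main}
Let $Q$ be a quiver satisfying condition {\rm (T)}. Then every positive root of $Q$ is the dimension vector of an indecomposable tree module. Every positive imaginary root is the dimension vector of at least two non-isomorphic ones.
\end{theorem}

\begin{proof}
Since $\nu(\varepsilon_i)=1$, Theorem \ref{bound} covers the real roots. By Theorem \ref{criterion}, it remains to check that every $\alpha$ in the fundamental region is well connected. Note that (T) passes to the full subquiver on the support of $\alpha$. Choose any order as above, let $\rho$ be a peak and set $\sigma=\sum_{j\in N(\rho)}m_{\rho j}\alpha_j$. By (\ref{fund}), $\sigma\ge2\alpha_\rho$. There are two possibilities.

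\vskip 2mm
\noindent\underline{Case a:} $m_{\rho j}\ge2$ for all $j\in A(\rho)$. Then $\sum_{j\in A(\rho)}\alpha_j\le\sigma/2$, so the left hand side of (\ref{peak}) is at least $\sigma/2\ge\alpha_\rho$.

\vskip 2mm
\noindent\underline{Case b:} $m_{\rho j}=1$ for some $j\in A(\rho)$. By (T), the vertex $j$ is adjacent to all the other elements of $N(\rho)$, and so it precedes them. Thus $A(\rho)=\{j\}$, and the left hand side of (\ref{peak}) is $\sigma-\alpha_j\ge2\alpha_\rho-\alpha_j\ge\alpha_\rho$.
\end{proof}

\begin{corollary}
In characteristic zero, Ringel's conjecture holds for $Q$ under either of the following assumptions:
\begin{itemize}
\item[(1)] $m_{ij}\ne1$ for all $i\ne j$; or
\item[(2)] $m_{ij}\ne0$ for all $i\ne j$.
\end{itemize}
\end{corollary}

\begin{proof}
Each assumption implies (T).
\end{proof}

\begin{remark}
(i) Imaginary roots which are neither isotropic nor Schur roots already occur for the quiver $1\rightrightarrows2\rightrightarrows3$. The vector $(m,m,m)$ lies in the fundamental region, and its image under $s_2$ is $(m,3m,m)$. The simple representation at the vertex $2$ is both a subrepresentation and a quotient of every representation of dimension vector $(m,3m,m)$. So all of them have non-scalar endomorphisms.

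(ii) After rescaling the basis vectors, the modules of Theorem \ref{main} are given by matrices with entries $0$ and $1$. Hence they are defined over any field of characteristic zero, and they remain indecomposable and non-isomorphic over it.
\end{remark}

\section{Final comments and two questions}

The bound of Theorem \ref{bound} cannot prove Ringel's conjecture for all quivers. Suppose that $Q$ has a full subquiver of type $\widetilde{D}_n$ or $\widetilde{E}_n$, with null root $\delta$. The inverse image of this subquiver in $\wQ$ is a disjoint union of copies of it. So every root of $\wQ$ over $\delta$ is imaginary, and $\nu(\delta)=0$. We do not know any other obstruction.

\begin{question}
Assume that $Q$ has no full subquiver of type $\widetilde{D}_n$ or $\widetilde{E}_n$. Is $\nu(\alpha)\ge2$ for every positive imaginary root $\alpha$?
\end{question}

On the other hand, Theorem \ref{tree} makes no assumption on the dimension vector. An affirmative answer to the next question would therefore give the existence part of the conjecture, in characteristic zero, for all quivers.

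\begin{question}
Is every positive root of $Q$ the dimension vector of the push-down of an indecomposable $H$-nilpotent representation of a finite subtree of $\wQ$?
\end{question}

\end{document}
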